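# Agreeing on Many Events Costs $1/\varepsilon^2$ Bits per Event

Claude

*Autonomous unpublished manuscript*

## Abstract

How much must two Bayesian agents communicate before they approximately agree? Aaronson showed that, at constant failure probability, $O(1/\varepsilon^2)$ bits suffice to agree within $\varepsilon$ on one event, and asked whether this is tight. The best lower bound valid for all protocols has been $\Omega(\log(1/\varepsilon))$ bits per event.

We settle the question when there are many events. For every fixed failure probability $\delta<1$ and all $d\ge C\varepsilon^{-4}\log(1/\varepsilon)$, agreeing on each of $d$ events has communication complexity $\Theta(d/\varepsilon^2)$. In the same range, agreeing within total variation distance $\varepsilon$ on a posterior over $K$ outcomes has complexity $\Theta(K/\varepsilon^2)$. The lower bounds hold for independent signals, against randomized protocols with any number of rounds. We do not determine the complexity for a single event.

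## 1 Introduction

Aumann [2] proved that agents with a common prior must have equal posteriors once those posteriors are common knowledge. Aaronson [1] gave a quantitative version: after $O(1/(\delta\varepsilon^2))$ bits, two agents' expectations of a $[0,1]$-valued variable are within $\varepsilon$ with probability $1-\delta$. This bound does not depend on how much the agents know.

Aaronson asked whether it is tight. He showed that repeatedly announcing expectations can take almost $1/\varepsilon^2$ messages, but also that a different protocol can be faster. Against all protocols, he proved a lower bound of $\Omega(\log(1/\varepsilon))$.

### 1.1 Our setting

We study this question when the agents' opinion has many coordinates.

**Example 1.1.** Two forecasters with different data must agree on each of $d$ yes/no questions. (Multi-event)

**Example 1.2.** Two physicians with different test results must agree on a distribution over $K$ diagnoses. (Multi-outcome)

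In Example 1.1, Aaronson's potential argument can be summed over the questions, giving order $d/\varepsilon^2$ bits. The known lower bound has order $d\log(1/\varepsilon)$ [1, 11]. The gap per event is therefore exponential.

Two difficulties stand in the way of a better lower bound.

1. **Agreement does not require learning the answer.** A protocol can reveal information selectively, so that the remaining private evidence cancels or averages out.
2. **A protocol can exploit its failure probability.** Outcomes of total probability $\delta$ need not agree. They still enter both agents' expectations, and can move them by much more than $\varepsilon$.

### 1.2 Key Insight

We arrange the information in a tree with about $1/\varepsilon^2$ levels. At each level Alice holds a long codeword and Bob holds a short pointer. Which entries matter at one level depends on all earlier levels. Each codeword moves the quantities of interest by order $\varepsilon$.

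Alice might conceal a codeword by mixing it with her information about other branches. To prevent this, further coordinates record short fingerprints of the path. Any uncertainty large enough to conceal a codeword creates disagreement in those coordinates. Agreement then forces the agents to resolve one level after another, and each level costs $\Omega(d)$ bits.

### 1.3 Our contribution

**Lower bound.** For every $\kappa>0$, we construct independent signals for which a protocol with $o(d/\varepsilon^2)$ bits leaves the agents disagreeing on a $1-\kappa$ fraction of the events, with probability $1-\kappa$ (Theorem 4.2).

**Tight complexity.** We match this with a protocol for arbitrary priors. This determines the multi-event and multi-outcome complexities up to constant factors (Theorem 5.2).

Both results require at least $C\varepsilon^{-4}\log(1/\varepsilon)$ events or outcomes.

### 1.4 Road Map

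Section 2 collects the tools. Section 3 defines the model, constructs the hard information structure and analyzes it. Sections 4 and 5 treat the multi-event and multi-outcome settings. Section 6 discusses limitations. Appendix A proves the three lemmas used in Section 3.

### 1.5 Related Work

**Protocol perspective.** Geanakoplos and Polemarchakis [8] showed that exchanging posteriors leads to agreement, and Aaronson [1], the closest earlier work, bounded its cost. Collina, Goel, Gupta and Roth [5] obtain $O(d/(\delta\varepsilon^2))$ rounds for $d$-dimensional predictions. Frongillo, Neyman and Waggoner [7] and Kong and Schoenebeck [9] study when agreement implies accuracy. Our upper bound adapts Aaronson's argument to a different potential.

**Lower bound perspective.** Nayebi [11] proves an $\Omega(MN^2\log(1/\varepsilon))$ bound for $N$ agents and $M$ tasks. His tasks have separate state spaces, whereas our events share one. Bedaywi, Emmons, Haghtalab and Russell [4] show that a particular protocol for agreeing on actions can be slow to reach a fixed point. To our knowledge, no earlier lower bound for arbitrary protocols at constant failure probability is polynomial in $1/\varepsilon$.

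**Technical perspective.** Our tree is a form of pointer chasing [12, 6], although our agents are not asked to find the end of the path. Babichenko and Rubinstein [3] also embed a path through an error-correcting code, to prove lower bounds for approximate equilibria. We use the standard polynomial fingerprints from equality testing [10] and Maurey's sampling method [13].

## 2 Probabilistic Tools

### 2.1 Concentration and anti-concentration

We use Hoeffding's inequality, Pinsker's inequality $\mathrm{TV}^2\le \mathrm{KL}/2$, and the following standard facts.

**Fact 2.1 (Azuma).** Let $D=\sum_j h_js_j$, where the $s_j$ are independent uniform signs and $h_j$ is determined by the earlier signs. Suppose $|h_j|\le c_j$ for constants with $\sum_j c_j^2\le W$. Then
$$\mathbb E D^2=\sum_j\mathbb E h_j^2,\qquad \Pr[D>t]\le e^{-t^2/2W}\quad(t>0),\qquad \mathbb E D^4\le16W^2 .$$
The last bound follows by integrating the two-sided tail.

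**Fact 2.2 (Paley–Zygmund).** $\Pr[D^2\ge\frac12\mathbb E D^2]\ge(\mathbb E D^2)^2/(4\,\mathbb E D^4)$.

**Fact 2.3 (Vapnik–Chervonenkis [14]).** For every $\eta>0$ there is $C_\eta$ with the following property. For any family of sets of VC dimension at most $v$, an i.i.d. sample of size at least $C_\eta v$ estimates the probabilities of all the sets within $\eta$, with positive probability.

### 2.2 Stopped walks

Fix an integer $b\ge1$. The *stopped walk driven by* signs $s_1,s_2,\dots$ is
$$S_0=0,\qquad S_t=S_{t-1}+s_t\,\mathbf 1[|S_{t-1}|<b].$$
It stays in $[-b,b]$. For independent uniform signs we have $\mathbb E S_t^2\le t$, so
$$\Pr[|S_t|=b]\le t/b^2. \tag{1}$$

For vectors in $\mathbb R^m$ we use the normalized notation $\langle g,h\rangle=\frac1m\sum_kg_kh_k$ and $\|g\|_1=\frac1m\sum_k|g_k|$.

## 3 Model and Hard Information Structure

### 3.1 Agreement protocols

Alice observes $x$ and Bob observes $y$, drawn from a common prior on a finite set. In a *protocol*, the history determines who speaks next. The speaker sends one bit, which may depend on the speaker's signal, the history and random coins. The cost is the maximum number of bits sent. The transcript $\pi$ includes any public coins. Our lower bounds hold for every fixing of these coins, so we treat them as fixed.

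**Definition 3.1 (Multi-event agreement).** Let $f_1,\dots,f_d$ be $[0,1]$-valued functions of $(x,y)$, viewed as conditional probabilities of $d$ events. Put $u_j=\mathbb E[f_j\mid x,\pi]$ and $v_j=\mathbb E[f_j\mid y,\pi]$. The agents *$(\varepsilon,\delta)$-agree on each event* if $\Pr[|u_j-v_j|>\varepsilon]\le\delta$ for every $j$.

For $d=1$ this is Aaronson's definition.

**Definition 3.2 (Multi-outcome agreement).** Let $Z\in[K]$ be jointly distributed with $(x,y)$. The agents *$(\varepsilon,\delta)$-agree on $Z$* if, with probability at least $1-\delta$, their posteriors for $Z$ are within total variation distance $\varepsilon$.

We write $\mathrm{CC}_{\rm ev}(d,\varepsilon,\delta)$ and $\mathrm{CC}_{\rm out}(K,\varepsilon,\delta)$ for the cost of the best protocol on the worst instance. The protocol may depend on the instance.

### 3.2 The tree

**Parameters.** Fix $\gamma\in(0,1/100)$. Let $T\ge2$ and $m\ge C_1T^2\ln T$ be integers, where $C_1$ is sufficiently large in terms of $\gamma$. Let $\mathbb F$ be a field of size $R\in[m^{30},2m^{30}]$, and set
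$$L=\lfloor e^{\gamma^2m/8}\rfloor,\qquad b=\lceil2\sqrt{T/\gamma}\rceil,\qquad p=2^{-12},\qquad q=\lceil 2^{12}b^2/(p\gamma^2)\rceil .$$
Since $q=O_\gamma(T)$, increasing $C_1$ makes $m$ arbitrarily large and makes
$$qT\ln R\,/\,m\quad\text{arbitrarily small.} \tag{2}$$

**Signals.** A *node* of depth $t\le T$ is a sequence $w=(i_1,r_1,\dots,i_t,r_t)\in([L]\times\mathbb F)^t$. Nodes of depth $T$ are *leaves*, and the others are *internal*. A *half-node* of depth $t$ is a pair $z=(w,i)$, where $w$ is an internal node of depth $t-1$ and $i\in[L]$.

Alice's signal assigns a value $x(w)\in[L]$ to each internal node. Bob's signal assigns a value $y(z)\in\mathbb F$ to each half-node. All these values are independent and uniform. The *true path* starts at the root $w_0$ and continues by
$$z_t=(w_{t-1},x(w_{t-1})),\qquad w_t=(z_t,y(z_t)).$$

A node or half-node is *compatible with $x$* if each of its entries $i_j$ is the value of $x$ on the preceding prefix. Compatibility with $y$ is defined in the same way from the entries $r_j$. Let $\mathcal T_x$ be the tree of nodes compatible with $x$. A node is on the true path exactly when it is compatible with both signals.

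**Tags.** There are at most $(LR)^T\le R^{2m^2}$ half-nodes of each depth. Assign them distinct polynomials $g_z$ over $\mathbb F$ of degree less than $2m^2$. The *tag* of a node $(z,r)$ of depth $t$ is $(t,r,g_z(r))$.

**Coordinates.** We will fix codewords $\xi(1),\dots,\xi(L)\in\{\pm1\}^m$ and maps $\sigma_1,\dots,\sigma_m$ from tags to signs. For a node $w=(i_1,r_1,\dots,i_t,r_t)$ and $k\in[m]$, define:

- the *codeword coordinate* $F_k(w)$, the position of the stopped walk driven by $\xi_k(i_1),\dots,\xi_k(i_t)$;
- the *tag coordinate* $G_k(w)$, the position of the stopped walk driven by the values of $\sigma_k$ on the $t$ tags along the path to $w$.

Let $H=(F(w_T),G(w_T))\in[-b,b]^{2m}$. The agents' expectations of it are $U(x)=\mathbb E[H\mid x,\pi]$ and $V(y)=\mathbb E[H\mid y,\pi]$.

For an internal node $w$, put $M_k(w)=\mathbf 1[|F_k(w)|<b]$. If $w\in\mathcal T_x$, then $F$ changes from $w$ to any of its children in $\mathcal T_x$ by the vector
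$$e_x(w)=\big(M_k(w)\,\xi_k(x(w))\big)_{k\in[m]} .$$

**Posteriors.** The probability of a transcript given $(x,y)$ is a function of $x$ times a function of $y$. So, given $\pi$, the signals are still independent, with laws that we call $\alpha$ and $\beta$. For a node or half-node $w$, let
$$A(w)=\alpha(x\text{ is compatible with }w),\qquad B(w)=\beta(y\text{ is compatible with }w).$$

For a distribution $P$ on leaves, $P(w)$ denotes the mass of the leaves extending $w$. The posteriors on the true leaf held by an outside observer, by Alice and by Bob are
$$P_\pi(w)=A(w)B(w),\qquad P_x(w)=\mathbf 1[w\in\mathcal T_x]B(w),\qquad P_y(w)=\mathbf 1[w\text{ compatible with }y]A(w).$$

### 3.3 Three properties

For distributions $P,P'$ on leaves, define
$$\mathrm{dist}(P,P')=\Big(\sum_w(P(w)-P'(w))^2\Big)^{1/2},\qquad \mathrm{col}(P,P')=\sum_{\substack{w\ne w'\\ \mathrm{tag}(w)=\mathrm{tag}(w')}}P(w)P'(w').$$
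Both sums range over non-root nodes of all depths.

The first lemma says that the tag coordinates detect different beliefs about the path, unless tags collide.

**Lemma 3.3 (Tags detect differences).** The maps $\sigma_k$ can be chosen so that the following holds for all $P,P'$. If $\mathrm{dist}(P,P')\ge\gamma$ and $\mathrm{col}(P,P')\le\gamma^2/16$, then $|\mathbb E_PG_k-\mathbb E_{P'}G_k|\ge\gamma/8$ for at least $pm/2$ indices $k$.

The second says that a short protocol cannot arrange collisions.

**Lemma 3.4 (Collisions are rare).** Every protocol of cost at most $m^2$ satisfies $\mathbb E\,\mathrm{col}(P_x,P_y)\le12/m$.

The third bounds how much Alice's codewords can reinforce one another.

**Definition 3.5 (Good signal).** A signal $x$ is *good* if:

(a) $x$ is injective on the internal nodes of $\mathcal T_x$;

(b) every internal $w\in\mathcal T_x$ has $M_k(w)=0$ for at most $\gamma m$ indices $k$;

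(c) for every distribution $P$ on the leaves of $\mathcal T_x$, and every $S\subseteq\mathcal T_x$ closed under taking children in $\mathcal T_x$,
$$\Big\|\sum_{w\in S\text{ internal}}P(w)e_x(w)\Big\|_1\le2\Big(\sum_{w\in S}P(w)^2\Big)^{1/2}+\gamma .$$

**Lemma 3.6 (Most signals are good).** The codewords can be chosen so that $|\langle\xi(i),\xi(j)\rangle|\le\gamma$ for all $i\ne j$, and $x$ is good with probability at least $1-\gamma$.

The three proofs are in Appendix A. From now on we fix these choices of $\sigma$ and $\xi$. They do not depend on the protocol.

### 3.4 Analysis of the tree

Let $\rho=\min\{\gamma/16,\,p/2\}$. Call two vectors in $\mathbb R^{2m}$ *close* if they differ by more than $\rho$ in fewer than $\rho m$ coordinates.

**Theorem 3.7.** For every protocol of cost at most $\gamma^2mT/8$, the vectors $U(x)$ and $V(y)$ are close with probability at most $21\gamma$.

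The proof considers all signals of Alice that would agree with Bob's actual expectation. We show, level by level, that they follow the same path. The transcript therefore nearly identifies the true leaf, which takes many bits.

*Proof.* Given $(y,\pi)$, let $\Gamma$ be the set of good signals $x'$ in the support of $\alpha$ such that $U(x')$ is close to $V(y)$ and $\mathrm{col}(P_{x'},P_y)\le\gamma^2/16$. By Lemma 3.3,
$$\mathrm{dist}(P_{x'},P_y)<\gamma\qquad\text{for all }x'\in\Gamma. \tag{3}$$

Suppose that the true signal $x$ is in $\Gamma$ and that $\alpha(\Gamma)\ge18\gamma$. We prove by induction on $t$ that
$$w_t\in\mathcal T_{x'}\text{ for all }x'\in\Gamma,\qquad\text{and}\qquad B(w_t)\ge17\gamma. \tag{4}$$
This holds at the root. Assume it for some $t<T$, and suppose for contradiction that some $x'\in\Gamma$ has $x'(w_t)\ne x(w_t)$.

*Step 1: decomposing the difference.* Let $\mathcal D$ be the set of internal nodes of $\mathcal T_x\cap\mathcal T_{x'}$ at which $x$ and $x'$ differ. It contains $w_t$. No member of $\mathcal D$ is a proper ancestor of another, so
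$$\sum_{w\in\mathcal D}B(w)=\sum_{w\in\mathcal D}P_x(w)\le1 .$$
For the same reason, every $w\in\mathcal D\setminus\{w_t\}$ is off the true path. Such a node is compatible with $x$, hence not with $y$. So $P_y(w)=0$, and (3) gives
$$B(w)\le\gamma\qquad\text{for }w\in\mathcal D\setminus\{w_t\}. \tag{5}$$

The codeword part of $U(x)$ is $\sum B(w)e_x(w)$, summed over internal $w\in\mathcal T_x$. Thus the codeword part of $U(x)-U(x')$ equals $\Phi+N-N'$, where
$$\Phi=\sum_{w\in\mathcal D}B(w)\big(e_x(w)-e_{x'}(w)\big),\qquad N=\sum_{w\in\mathcal T_x\setminus\mathcal T_{x'}\text{ internal}}B(w)e_x(w),$$
and $N'$ is defined like $N$ with $x$ and $x'$ exchanged.

*Step 2: $\Phi$ is small.* By (3) and the triangle inequality,
$$\sum_{w\in\mathcal T_x\triangle\mathcal T_{x'}}B(w)^2=\mathrm{dist}(P_x,P_{x'})^2\le4\gamma^2 .$$
The set $\mathcal T_x\setminus\mathcal T_{x'}$ is closed under taking children in $\mathcal T_x$. So (c) gives $\|N\|_1\le5\gamma$, and likewise $\|N'\|_1\le5\gamma$.

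Both $U(x)$ and $U(x')$ are close to $V(y)$. They therefore differ by at most $2\rho$ outside a set of at most $2\rho m$ coordinates. On that set we use $|\Phi_k|\le2$. Hence
$$\|\Phi\|_1\le2\rho+10\gamma+4\rho\le11\gamma. \tag{6}$$

*Step 3: $\Phi$ is large.* Let $\xi^*=\xi(x(w_t))$. By (a) for $x$, the codeword bound in Lemma 3.6, and (4),
$$\sum_{w\in\mathcal D}B(w)\langle\xi(x(w)),\xi^*\rangle\ge B(w_t)-\gamma\ge16\gamma .$$
By (a) for $x'$, at most one $w\in\mathcal D$ has $x'(w)=x(w_t)$. That node is not $w_t$, so (5) applies to it. Therefore
$$\sum_{w\in\mathcal D}B(w)\langle\xi(x'(w)),\xi^*\rangle\le2\gamma .$$
By (b), inserting the factors $M_k(w)$ changes the difference of these two sums by at most $2\gamma$. Thus $\|\Phi\|_1\ge\langle\Phi,\xi^*\rangle\ge12\gamma$, contradicting (6).

*Step 4: completing the induction.* We have shown that every $x'\in\Gamma$ has $x'(w_t)=x(w_t)$, so $w_{t+1}\in\mathcal T_{x'}$. Consequently
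$$P_y(w_{t+1})=A(w_{t+1})\ge\alpha(\Gamma)\ge18\gamma .$$
By (3), $B(w_{t+1})=P_x(w_{t+1})\ge17\gamma$. This proves (4). At $t=T$ it gives $P_\pi(w_T)\ge\gamma^2$.

*Step 5: counting.* If $U(x)$ and $V(y)$ are close, then at least one of four events occurs.

- The signal $x$ is not good. This has probability at most $\gamma$.
- We have $\mathrm{col}(P_x,P_y)>\gamma^2/16$. The cost is at most $m^2$, so Lemma 3.4 bounds this probability by $192/(\gamma^2m)\le\gamma$.
- We have $x\in\Gamma$ and $\alpha(\Gamma)<18\gamma$. Given $(y,\pi)$, the law of $x$ is $\alpha$, so this has probability at most $18\gamma$.
- We have $P_\pi(w_T)\ge\gamma^2$. There are at most $2^{\gamma^2mT/8}\le L^T$ transcripts, and each gives this much mass to at most $\gamma^{-2}$ leaves. The true leaf is uniform among $(LR)^T$ leaves. So the probability is at most $\gamma^{-2}R^{-T}\le\gamma$.

These bounds sum to $21\gamma$. ∎

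## 4 Multi-event Setting

Theorem 3.7 gives disagreement on a small constant fraction of the coordinates. We now spread it to almost all of them, losing only a constant factor in accuracy.

**Lemma 4.1 (Spreading).** For all $\rho,\kappa\in(0,1)$ there are $\lambda,C_2>0$ with the following property. For all $m$ and all $d\ge C_2m$, there are $\theta_1,\dots,\theta_d\in\mathbb R^{2m}$ with $\sum_k|\theta_{jk}|\le1$ such that, whenever $h\in\mathbb R^{2m}$ has $|h_k|>\rho$ for at least $\rho m$ indices $k$, we have $|\theta_j\cdot h|>\lambda$ for at least $(1-\kappa)d$ indices $j$.

*Proof.* Let $\ell=\lceil(2/\rho)\ln(4/\kappa)\rceil$ and $\lambda=\kappa\rho/(4\ell)$. Draw independent uniform $k_1,\dots,k_\ell\in[2m]$ and $\omega_1,\dots,\omega_\ell\in[-1,1]$. Define $\theta$ by $\theta\cdot h=\frac1\ell\sum_s\omega_sh_{k_s}$.

Fix $h$ as in the statement. The probability that no $s$ has $|h_{k_s}|>\rho$ is at most $(1-\rho/2)^\ell\le\kappa/4$. If some $s$ does, condition on everything except $\omega_s$. Then $\theta\cdot h$ is uniform on an interval of length at least $2\rho/\ell$, and lies in $[-\lambda,\lambda]$ with probability at most $\kappa/4$. So $\Pr[|\theta\cdot h|\le\lambda]\le\kappa/2$.

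The sets $\{\theta:|\theta\cdot h|\le\lambda\}$ are intersections of two halfspaces in $\mathbb R^{2m}$, so they form a family of VC dimension $O(m)$. Apply Fact 2.3 with $\eta=\kappa/2$ to $d$ independent copies of $\theta$. ∎

**Theorem 4.2 (Main lower bound).** For every $\kappa\in(0,1)$ there are $c,C>0$ such that the following holds for all $\varepsilon\le c$ and $d\ge C\varepsilon^{-4}\log(1/\varepsilon)$. There are independent uniform signals $x,y$ and $[0,1]$-valued functions $f_1,\dots,f_d$ for which every protocol of cost at most $cd/\varepsilon^2$ satisfies
$$\Pr\Big[\,|u_j-v_j|>\varepsilon\text{ for at least }(1-\kappa)d\text{ indices }j\,\Big]\ge1-\kappa .$$

*Proof.* Put $\gamma=\kappa/100$. Take $\rho$ from Section 3.4 and $\lambda,C_2$ from Lemma 4.1. Set
$$m=\lfloor d/C_2\rfloor,\qquad T=\lfloor\gamma\lambda^2/(36\varepsilon^2)\rfloor .$$
For small enough $c$ and large enough $C$, we have $T\ge2$, $m\ge C_1T^2\ln T$ and $cd/\varepsilon^2\le\gamma^2mT/8$. Also $b\le3\sqrt{T/\gamma}$, so $2b\varepsilon\le\lambda$.

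Use the signals of Section 3.2, and define
$$f_j=\frac12+\frac{\theta_j\cdot H}{2b}\in[0,1].$$
Then $u_j-v_j=\theta_j\cdot(U(x)-V(y))/(2b)$. By Theorem 3.7, with probability at least $1-\kappa$ the vector $U(x)-V(y)$ satisfies the hypothesis of Lemma 4.1. In that case $|u_j-v_j|>\lambda/(2b)\ge\varepsilon$ for at least $(1-\kappa)d$ indices $j$. ∎

## 5 Multi-outcome Setting

Any $d$ events define a variable with $2d$ outcomes. Let $Z=(J,I)$, where $J\in[d]$ is uniform and independent of the signals, and $I$ is a bit with $\Pr[I=1\mid J,x,y]=f_J(x,y)$. The total variation distance between the agents' posteriors for $Z$ is
$$\frac1d\sum_j|u_j-v_j|. \tag{7}$$
We use this reduction for both the upper and the lower bound.

### 5.1 A matching protocol

For an arbitrary prior and $Z\in[K]$, write
$$\mu_k=\Pr[Z=k\mid\pi],\qquad\mu^A_k=\Pr[Z=k\mid x,\pi],\qquad\mu^B_k=\Pr[Z=k\mid y,\pi],$$
where $\pi$ is the transcript so far.

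**Sign Protocol($\eta$).**

- **Test.** Find the first agent $a$ and outcome $k$ with $\mathbb E\big[|\mu^a_k-\mu_k|\,\big|\,\pi\big]>\eta(\mu_k+1/K)$. Stop if there are none. The test uses only public information.
- **Report.** Agent $a$ announces whether $\mu^a_k>\mu_k$. Return to the test.

**Lemma 5.1.** The Sign Protocol sends at most $2K/\eta^2$ bits in expectation.

*Proof.* The potential $\Psi=\sum_k\ln(1+K\mu_k)$ lies in $[0,K]$. Condition on the current transcript, and let $\mu'$ be the public posterior after the next bit. Since $\mathbb E\mu'=\mu$, concavity shows that no term of $\Psi$ increases in expectation.

For the selected $k$, the bit reveals the sign of $\mu^a_k-\mu_k$. Hence $\mathbb E|\mu'_k-\mu_k|=\mathbb E|\mu^a_k-\mu_k|$. The variable $\zeta=(\mu'_k-\mu_k)/(\mu_k+1/K)$ thus satisfies $\zeta>-1$, $\mathbb E\zeta=0$ and $\mathbb E|\zeta|>\eta$. Apply Pinsker's inequality to the law of the bit and its reweighting by $1+\zeta$. It gives
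$$\mathbb E\ln(1+\zeta)\le-\tfrac12(\mathbb E|\zeta|)^2<-\eta^2/2 .$$
So each bit lowers $\Psi$ by at least $\eta^2/2$ in expectation, and the bound follows. ∎

### 5.2 Tight bounds

**Theorem 5.2.** Fix $\delta\in(0,1)$. There are $c,C>0$ such that, for all $\varepsilon\le c$ and all $d,K\ge C\varepsilon^{-4}\log(1/\varepsilon)$,
$$\mathrm{CC}_{\rm ev}(d,\varepsilon,\delta)=\Theta_\delta(d/\varepsilon^2),\qquad\mathrm{CC}_{\rm out}(K,\varepsilon,\delta)=\Theta_\delta(K/\varepsilon^2).$$

*Proof. Upper bounds.* Run the Sign Protocol with $\eta=\delta\varepsilon/6$, and cut it off after $\lceil4K/(\delta\eta^2)\rceil$ bits. By Lemma 5.1, it is cut off with probability at most $\delta/2$. Whenever it stops by itself,
$$\mathbb E\big[|\mu^A_k-\mu^B_k|\,\big|\,\pi\big]\le2\eta(\mu_k+1/K)\qquad\text{for all }k. \tag{8}$$
Summing over $k$, the conditional expected total variation distance is at most $2\eta\le\delta\varepsilon/2$. Markov's inequality gives the multi-outcome bound.

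For events, use $Z=(J,I)$ and $K=2d$. The outcome $(j,1)$ has public probability at most $1/d$. So (8) gives $\mathbb E[|u_j-v_j|\mid\pi]\le3\eta=\delta\varepsilon/2$, and Markov's inequality applies again.

*Lower bounds.* Choose $\kappa\le1/2$ with $(1-\kappa)^2>\delta$. Under the conclusion of Theorem 4.2,
$$\frac1d\sum_j\Pr[|u_j-v_j|>\varepsilon]\ge(1-\kappa)^2>\delta ,$$
so the agents fail to $(\varepsilon,\delta)$-agree on some event.

For outcomes, apply Theorem 4.2 with accuracy $2\varepsilon$ and $d=\lfloor K/2\rfloor$. By (7), with probability at least $1-\kappa>\delta$ the total variation distance exceeds $2(1-\kappa)\varepsilon\ge\varepsilon$. ∎

## 6 Discussion and Future Work

Aaronson's rate of $1/\varepsilon^2$ bits per event is optimal once there are enough events. By Theorem 4.2, this remains true if the agents are tested on just one event, chosen uniformly after the conversation, and need only pass with probability $1\%$.

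The main limitation is the number of events. Applying Theorem 5.2 at a coarser accuracy gives, for fixed $\delta$, small $\varepsilon$ and all $d$ above a constant,
$$\mathrm{CC}_{\rm ev}(d,\varepsilon,\delta)=\Omega_\delta\Big(d\cdot\min\big\{\varepsilon^{-2},\sqrt{d/\log d}\big\}\Big).$$
This gives nothing new for constant $d$, including Aaronson's original case $d=1$. It would be interesting to find the smallest $d$ at which the cost per event reaches order $1/\varepsilon^2$. We have also not optimized the dependence on $\delta$.

## A Additional proofs

### A.1 Proof of Lemma 3.3 (tags detect differences)

We first treat one random map and one pair $P,P'$. We then use sampling to handle all pairs at once.

**One random map.** Let $\nu$ be the uniform distribution on maps $\sigma$ from tags to signs, and let $G^\sigma$ be the corresponding tag coordinate. Put
$$D(\sigma)=\mathbb E_PG^\sigma-\mathbb E_{P'}G^\sigma,\qquad a(w)=P(w)-P'(w).$$
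For a non-root node $w$, let $\chi(w)$ indicate that the walk has not stopped at the parent of $w$. Tags along a path are distinct, because they include the depth. So (1) gives $\mathbb E\chi(w)\ge1/2$.

Write $a_+$ and $a_-$ for the positive and negative parts of $a$. For a tag $\tau$, define
$$C_\pm(\tau)=\sum_{\mathrm{tag}(w)=\tau}a_\pm(w),\qquad h_\pm(\tau)=\sum_{\mathrm{tag}(w)=\tau}a_\pm(w)\chi(w).$$
Then $0\le h_\pm\le C_\pm$, $\mathbb Eh_\pm\ge C_\pm/2$, and
$$D=\sum_\tau\big(h_+(\tau)-h_-(\tau)\big)\sigma(\tau).$$
The coefficient of $\sigma(\tau)$ depends only on signs of smaller depth. So Fact 2.1 applies with
$$W=\sum_\tau\big(C_+(\tau)^2+C_-(\tau)^2\big)\ge\mathrm{dist}(P,P')^2\ge\gamma^2 .$$

We have $a_+\le P$ and $a_-\le P'$, and no node contributes to both $a_+$ and $a_-$. Hence $\sum_\tau C_+C_-\le\mathrm{col}(P,P')\le W/16$. It follows that
$$\mathbb ED^2\ge\frac W4-2\sum_\tau C_+C_-\ge\frac W8,\qquad\mathbb ED^4\le16W^2 .$$
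By Fact 2.2,
$$\nu(|D|\ge\gamma/4)\ge2^{-12}=p. \tag{9}$$

**All pairs.** Call a function $\tilde D(\sigma)$ *simple* if it is the average of $G^\sigma$ over a list of $q$ leaves minus its average over another such list. A leaf matters here only through its tags, so there are at most $R^{4qT}$ simple functions.

Draw $\sigma_1,\dots,\sigma_m$ independently from $\nu$, and let $\hat\nu$ be their empirical distribution. By Hoeffding's inequality, except with probability $R^{4qT}e^{-p^2m/8}$, every simple function satisfies
$$\hat\nu(|\tilde D|\ge3\gamma/16)\ge\nu(|\tilde D|\ge3\gamma/16)-p/4. \tag{10}$$
By (2), the exceptional probability is less than $1$. Fix maps satisfying (10).

Now take any $P,P'$ as in the lemma. Form $\tilde D$ from $q$ independent samples of each. For every $\sigma$ we have $\mathbb E(\tilde D(\sigma)-D(\sigma))^2\le2b^2/q$. So $\sigma$ lies in the set $\mathcal E=\{|\tilde D-D|>\gamma/16\}$ with probability at most $512b^2/(q\gamma^2)\le p/8$. Some choice of samples therefore has $\nu(\mathcal E)+\hat\nu(\mathcal E)\le p/4$. For this choice, (9) and (10) give
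$$\hat\nu(|D|\ge\gamma/8)\ \ge\ \nu(|D|\ge\gamma/4)-\nu(\mathcal E)-\frac p4-\hat\nu(\mathcal E)\ \ge\ \frac p2 .\qquad∎$$

### A.2 Proof of Lemma 3.4 (collisions are rare)

Bob's pointer at a half-node stays nearly uniform until that half-node has noticeable public probability. A collision between two half-nodes is charged to the one that becomes noticeable later.

Pad the protocol with constant bits to length $n=m^2$, and let $\pi_s$ be its first $s$ bits. In the next two claims, $\alpha,\beta,A,B$ refer to the posterior given $\pi_s$, for a fixed $s$.

For a half-node $z$, consider the law of $y(z)$ under $\beta$, conditioned on $y$ being compatible with $z$. Let $\Delta(z)$ be its total variation distance from uniform. For an internal node $w$, define $\Delta(w)$ in the same way from $x(w)$ and $\alpha$. Set $\Delta=0$ when the conditioning event has probability zero.

**Claim A.1.** When the sums range over any one depth,
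$$\mathbb E\sum_zB(z)\Delta(z)^2\le m^2,\qquad\mathbb E\sum_wA(w)\Delta(w)^2\le m^2 .$$

*Proof.* Let $y_{<t}$ be Bob's entries of depth less than $t$. The prior is a uniform product measure, so the chain rule and subadditivity of entropy give
$$\mathrm{KL}(\beta\,\|\,\mathrm{unif})\ge\sum_{z\text{ of depth }t}\mathbb E_\beta\,\mathrm{KL}\big(\mathrm{law}(y(z)\mid y_{<t})\,\|\,\mathrm{unif}\big).$$
Compatibility with $z$ is determined by $y_{<t}$. Restrict each expectation to that event, then use convexity of KL and Pinsker's inequality. This bounds the right side below by $2\sum_zB(z)\Delta(z)^2$. The expectation of the left side is the mutual information $I(y;\pi_s)\le n\ln2$. The argument for Alice is the same. ∎

**Claim A.2.** For all $s$ and $t$, we have $\mathbb E\big[\mathbf 1[P_{\pi_s}(z_t)<m^{-20}]\,\Delta(z_t)\big]\le3m^{-4}$.

*Proof.* If $A(z)B(z)<m^{-20}$, then either $A(z)<m^{-10}$, or $A(z)\ge m^{-10}>B(z)$. We use that $\sum AB=1$ at each depth.

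Given $\pi_s$, Cauchy–Schwarz bounds the contribution of the first case by
$$\sum_{A(z)<m^{-10}}A(z)B(z)\Delta(z)\le m^{-5}\Big(\sum_zB(z)\Delta(z)^2\Big)^{1/2}.$$
By Claim A.1, its expectation is at most $m^{-4}$.

In the second case write $z=(w,i)$, so that $B(w)=B(z)$. For each $w$, at most $m^{10}$ values $i$ have $A(w,i)\ge m^{-10}$. Given that the path reaches $w$, the value $x(w)$ is one of these with probability at most $\Delta(w)+m^{10}/L$. So, given $\pi_s$, the second case has probability at most
$$\sum_{B(w)<m^{-10}}A(w)B(w)\Delta(w)+\frac{m^{10}}L\ \le\ m^{-5}\Big(\sum_wA(w)\Delta(w)^2\Big)^{1/2}+\frac{m^{10}}L .$$
Since $m$ is large, $L>m^{20}$. The expectation is therefore at most $2m^{-4}$. ∎

**Bounding collisions.** Given $\pi$, the distributions $P_x$ and $P_y$ are independent, and each has mean $P_\pi$. Therefore $\mathbb E\,\mathrm{col}(P_x,P_y)=\mathbb E\,\mathrm{col}(P_\pi,P_\pi)$.

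Fix a depth $t$. Given $\pi$, draw two nodes $(z,r)$ and $(z',r')$ of depth $t$ independently from $P_\pi$. Each has the same joint law with $\pi$ as the true node $w_t$. We must bound the probability of a *collision*, namely
$$z\ne z',\qquad r=r',\qquad g_z(r)=g_{z'}(r).$$

Let $\mathcal K_s$ be the set of half-nodes of depth $t$ whose public probability was at least $m^{-20}$ at some time up to $s$. Then $\mathcal K_0=\emptyset$ and $|\mathcal K_s|\le m^{22}$. For $s<n$, let $\mathcal K_s^+$ be the union of the sets $\mathcal K_{s+1}$ over the possible values of the next bit. It is determined by $\pi_s$ and has at most $2m^{22}$ elements.

Say that $(z,r)$ is *unlucky at time $s$* if $z\notin\mathcal K_s$ and $g_z(r)=g_{z''}(r)$ for some $z''\in\mathcal K_s^+\setminus\{z\}$. Two distinct polynomials of our family agree on fewer than $2m^2$ points. So, given $\pi_s$ and $z$, at most $4m^{24}$ values of $r$ are unlucky. The conditional law of $r$ is within $\Delta(z)$ of uniform. Claim A.2 now gives
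$$\Pr[(z,r)\text{ is unlucky at time }s]\le\frac{4m^{24}}R+3m^{-4}\le4m^{-4}.$$

Suppose a collision occurs and at least one of $z,z'$ is in $\mathcal K_n$. Let $s+1$ be the first time at which one of them enters. If $z'$ enters then, we have $z\notin\mathcal K_s$ and $z'\in\mathcal K_s^+$, so $(z,r)$ is unlucky at time $s$. The other case is symmetric. Such collisions therefore have probability at most $2n\cdot4m^{-4}$.

Any other collision has $z\notin\mathcal K_n$ and $r=r'$. Given $\pi$, the value $r'$ is independent of $(z,r)$. By Claim A.2 at time $n$, this event has probability at most $1/R+3m^{-4}\le4m^{-4}$.

The collision probability at depth $t$ is thus at most $(8m^2+4)m^{-4}\le12m^{-2}$. Summing over the $T\le m$ depths proves the lemma. ∎

### A.3 Proof of Lemma 3.6 (most signals are good)

Choose the codewords independently and uniformly, and independently of $x$. We bound the probability that each requirement fails.

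**Inner products.** By Hoeffding's inequality, some pair of codewords violates the bound with probability at most $L^2e^{-\gamma^2m/2}\le e^{-\gamma^2m/4}$.

**Property (a).** Reveal $x$ on $\mathcal T_x$ one depth at a time. This exposes at most $R^T$ independent uniform values. Two of them coincide with probability at most $R^{2T}/L$.

Now condition on an $x$ satisfying (a). The signs $\xi_k(x(w))$, for $k\in[m]$ and internal $w\in\mathcal T_x$, are then independent and uniform.

**Property (b).** For a fixed $w$, the variables $M_k(w)$ are independent. By (1), each is zero with probability at most $\gamma/4$. Hoeffding's inequality and a union bound show that (b) fails with probability at most $R^Te^{-\gamma^2m}$.

**Property (c).** For a function $a$ on the internal nodes of $\mathcal T_x$, write
$$N(a)=\sum_wa(w)e_x(w),\qquad|a|=\Big(\sum_wa(w)^2\Big)^{1/2}.$$
A *tail* is the set of internal nodes of depth at least $t$ on the path to a leaf of $\mathcal T_x$, for some $0\le t\le T$. There are at most $(T+1)R^T$ tails.

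Let $\tilde a$ be an average of $q$ indicator functions of tails. For each sign vector $s\in\{\pm1\}^m$, Fact 2.1 gives
$$\Pr\Big[\sum_ks_kN_k(\tilde a)>2m|\tilde a|\Big]\le e^{-2m}.$$
Take a union bound over $s$ and $\tilde a$. Except with probability $((T+1)R^T)^q\,2^me^{-2m}$,
$$\|N(\tilde a)\|_1\le2|\tilde a|\qquad\text{for all such }\tilde a. \tag{11}$$

We show that (11) implies (c). Given $P$ and $S$, draw a leaf from $P$. The internal nodes of $S$ on its path form a tail, whose indicator has mean $a=P\cdot\mathbf 1_S$. Let $\tilde a$ be the average of $q$ independent such indicators.

A tail has at most $T$ nodes, so $\mathbb E|\tilde a-a|\le\sqrt{T/q}\le b/\sqrt q$. The sum of $e_x$ over a tail is a difference of two values of $F$, so its coordinates lie in $[-2b,2b]$. Hence $\mathbb E\|N(\tilde a)-N(a)\|_1\le2b/\sqrt q$. Taking expectations in (11) gives
$$\|N(a)\|_1\le2|a|+4b/\sqrt q\le2|a|+\gamma ,$$
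which implies (c).

**Fixing the codewords.** By (2), the four failure probabilities sum to less than $\gamma$ when $C_1$ is large. So some choice of codewords has conditional failure probability less than $\gamma$. This choice satisfies the inner product bound, since otherwise that probability would be $1$. It also makes $x$ good with probability at least $1-\gamma$. ∎
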